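# A short proof of the Li–Qi dichotomy for almost harmonic functions on cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Qi proved that, for almost harmonic functions on long cylinders, either the weighted energy is controlled by the two ends, or one Fourier mode dominates on a long central region. Their proof iterates several conditional three-circle inequalities. We prove the full theorem without any three-circle inequality. We maximize a weighted block energy, blow up at the maximum, and apply Liouville's theorem. The proof works for every block length and gives constants independent of the sequence.

## 1. The theorem

Fix $m\in\mathbb Z$, $n\ge1$, $1<p<\infty$, $L>0$, $q\in(0,2)$ and a function $\tau:(0,r_0)\to(0,\infty)$. We call these the *data*. Put
$$\rho=e^{-qL}<1,\qquad Q_i=[(i-1)L,iL]\times S^1 .$$

Following Li and Qi [LQ], we call $u\in W^{2,p}([0,NL]\times S^1,\mathbb R^n)$, $N\ge3$, *$(\tau,\epsilon)$-almost harmonic* if
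$$
\|\nabla^2u\|_{L^p(T^\delta)}\le\tau(\delta)\|\nabla u\|_{L^2(T)},\qquad
\|\Delta u\|_{L^1(T^\delta)}\le\epsilon\,\tau(\delta)\|\nabla u\|_{L^2(T)}
\tag{1}
$$
for every triple $T=Q_{i-1}\cup Q_i\cup Q_{i+1}$, $1<i<N$, and every $\delta\in(0,r_0)$. Here $T^\delta$ is $T$ with a collar of width $\delta$ removed at each end.

The critical Fourier coefficients of $u$ and their amplitude are
$$
(\hat a_m,\hat b_m)(t)=\frac1\pi\int_0^{2\pi}(u_t+mu)\,(\cos|m|\theta,\ \sin|m|\theta)\,d\theta,\qquad
\mathcal A(t)=e^{-mt}\big(|\hat a_m|^2+|\hat b_m|^2\big)^{1/2}.
$$
The quantities studied in [LQ] are
$$
E_i=\int_{Q_i}e^{-2mt}|\nabla u|^2,\qquad
E_i^*=\frac\pi2\int_{(i-1)L}^{iL}\mathcal A^2\,dt,
$$
$$
\lambda_i=\frac{\mathcal A((i-\frac12)L)}{\sqrt{E_i}},\qquad
\nu_i=\frac{\sqrt{E_i-E_i^*}}{\mathcal A((i-\frac12)L)} .
$$
We abbreviate
$$
D_i=\Big|\frac{\pi L}{2}\lambda_i^2-1\Big|+\nu_i+\Big|\frac{E_i^*}{E_i}-1\Big|,
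$$
with $D_i=\infty$ if a denominator vanishes. For a sequence $u_k$, we usually suppress the dependence of these quantities on $k$.

If $E_j>0$, the *normalization of $u$ at $j$* is
$$
u^{[j]}(t,\theta)=\frac{e^{-ms}\,\big(u(s+t,\theta)-c\big)}{\sqrt{E_j}},
$$
where $s=(j-\frac12)L$ and $c$ is the mean of $u$ on $Q_j$. A *critical profile* is a function $e^{mt}(A\cos m\theta+B\sin m\theta)$ if $m\ne0$, or $At$ if $m=0$, with $A,B\in\mathbb R^n$.

**Theorem 1.** *There are constants $K$ and $C_\gamma$ $(\gamma>0)$, depending only on the data and, for $C_\gamma$, on $\gamma$, with the following property. Let $u_k$ be $(\tau,\epsilon_k)$-almost harmonic on $[0,N_kL]\times S^1$, where $\epsilon_k\to0$ and $N_k\to\infty$. Put $\Theta_k=E_1+E_{N_k}$. After passing to a subsequence, one of the following holds.*

**(I)** *For all $k$ and all $\gamma>0$, $\ \sum_{i=1}^{N_k}E_i^\gamma\le C_\gamma\Theta_k^\gamma$.*

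**(II)** *There are integers $0<a_k<b_k<N_k$ with $b_k-a_k>N_k/4$ for which (a)–(c) hold.*

*(a) We have $E_i\le K\rho^{i-1}E_1$ for $i\le a_k$, and $E_i\le K\rho^{N_k-i}E_{N_k}$ for $i>b_k$. For all $k$ and all $\gamma>0$,*
$$\Big(\sum_{i=1}^{a_k}+\sum_{i=b_k}^{N_k}\Big)E_i^\gamma\le C_\gamma\Theta_k^\gamma .$$

*(b) The critical mode dominates:*
$$\lim_{r\to\infty}\ \lim_{k\to\infty}\ \max_{a_k+r<i<b_k-r}D_i=0 .$$

*(c) If $j_k$ are integers with $j_k-a_k\to\infty$ and $b_k-j_k\to\infty$, then a subsequence of $u_k^{[j_k]}$ converges weakly in $W^{2,p}_{\rm loc}(\mathbb R\times S^1)$ to a nonzero critical profile.*

This contains the main theorem of Li and Qi [LQ, Theorem 1.2]. They write the two bounds on sums with a limit in $k$ on the left. We prove them for each $k$.

### Previous work

Qing and Tian [QT] introduced three-circle inequalities into the neck analysis of harmonic maps. The method was developed by Chen and Tian [CT], and adapted to biharmonic maps by Liu and Yin [LiuY] and to Willmore surfaces by Li and Yin [LY]. Other approaches to necks include the Lorentz space estimates of Laurain and Rivière [LR] and Yin's analysis of the Poisson equation on long cylinders [Y]. These works use the structure of particular equations.

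The dichotomy under hypothesis (1) alone is due to Li and Qi, and theirs is the only earlier proof I know. It consists of:

- a three-circle inequality for harmonic functions (their Lemma 2.2);
- trace, drift and ratio estimates for the critical coefficients (Lemmas 2.3 and 2.6);
- a compactness proof of a three-circle inequality for $E_i$, valid when $\lambda_i$ is below a threshold (Theorem 2.5);
- a second compactness proof, giving three-circle inequalities for $E_i-E_i^*$ and $\nu_i^2$ when $\lambda_i$ and $\nu_i$ are above thresholds (Theorem 2.7);
- two iterations along the cylinder (Theorem 2.8);
- a final case analysis, with a third compactness argument for the profile.

### What is new

The proof below uses one compactness lemma and one choice of a maximum. It needs no three-circle inequality, no evolution estimate for the critical coefficients, no threshold on $\lambda_i$ or $\nu_i$, and no iteration.

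The idea is to define the central region from the energies $E_i$ alone, through the set where they touch their exponential envelope. At such an index, the growth bound needed for Liouville's theorem holds by definition. The same blow-up then gives both the profile and the decay at the ends.

The statement also improves in three ways:

- The block length $L$ is arbitrary. In [LQ] it is chosen large.
- The constant in (I) is independent of the sequence. In the proof in [LQ] it depends on a bound for $b_k-a_k$.
- In (II) we obtain $b_k-a_k>N_k/4$ in place of $b_k-a_k\to\infty$.

The general devices are known. Blowing up at a well-chosen point and applying a Liouville theorem is the method of Simon [S] and of Poláčik, Quittner and Souplet [PQS]. It is also familiar from weighted estimates in gluing constructions such as [MP]. The envelope is a version of Tao's frequency envelope [T]. The normalization and Step 1 of Lemma 2 are as in [LQ].

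No result from these papers is used. We need only the Poincaré inequality, the Rellich–Kondrachov theorem, Weyl's lemma and elementary complex analysis.

## 2. Two definitions

**The complex gradient.** Put $z=t+\mathrm i\theta$ and
$$
W_u=e^{-mz}(u_t-\mathrm i u_\theta)\in\mathbb C^n,\qquad
\mu_u(t)=\frac1{2\pi}\int_0^{2\pi}W_u(t,\theta)\,d\theta .
$$
If $u$ is harmonic, then $W_u$ is holomorphic. Integration by parts in $\theta$ gives $\mu_u=\frac{e^{-mt}}{2\pi}\int_0^{2\pi}(u_t+mu)e^{-\mathrm im\theta}d\theta$. Hence
$$
E_i=\int_{Q_i}|W_u|^2,\qquad \mathcal A=2|\mu_u|,\qquad E_i^*=\int_{Q_i}|\mu_u|^2\le E_i .
\tag{2}
$$

**The envelope.** For $1\le i\le N$ put
$$
M_i=\max_{1\le j\le N}\rho^{|i-j|}E_j,\qquad
B_i=\max\{\rho^{i-1}E_1,\ \rho^{N-i}E_N\}.
$$
Thus $M_i\ge E_i$, and $B_i$ is the contribution of the two end blocks to $M_i$. The triangle inequality gives
$$
M_j\le\rho^{-|i-j|}M_i,\qquad B_j\le\rho^{-|i-j|}B_i .
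\tag{3}
$$
We call $j$ a *contact index* if $M_j=E_j>0$.

## 3. Blow-up at a contact index

**Lemma 2.** *Let $u_k$ be $(\tau,\epsilon_k)$-almost harmonic on $N_k\ge3$ blocks, with $\epsilon_k\to0$. Let $j_k$ be a contact index of $u_k$. Assume one of the following:*

*(H1) $j_k\to\infty$ and $N_k-j_k\to\infty$;*

*(H2) $B_{j_k}/E_{j_k}\to0$.*

*Then, along a subsequence, (H1) holds, $u_k^{[j_k]}$ converges weakly in $W^{2,p}_{\rm loc}(\mathbb R\times S^1)$ to a nonzero critical profile, and*
$$E_{j_k\pm1}/E_{j_k}\to1,\qquad D_{j_k}\to0 .$$

*Proof.* Write $v_k=u_k^{[j_k]}$ and $P_l=[(l-\frac12)L,(l+\frac12)L]\times S^1$. The function $W_{v_k}$ is a translate of $W_{u_k}/\sqrt{E_{j_k}}$. Since $j_k$ is a contact index,
$$
\int_{P_l}|W_{v_k}|^2=\frac{E_{j_k+l}}{E_{j_k}}\le e^{q|l|L}\qquad(1\le j_k+l\le N_k).
\tag{4}
$$

*Step 1: there is a nonzero holomorphic limit.* Either hypothesis gives $1<j_k<N_k$ for large $k$. For (H2), this is because $B_1\ge E_1$ and $B_{N_k}\ge E_{N_k}$. Pass to a subsequence along which each of $j_k$ and $N_k-j_k$ is constant or increases to infinity. The interiors of the domains of the $v_k$ then increase to an open cylinder $Z$ containing the closed block $P_0$.

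By (4), $\nabla v_k$ is bounded in $L^2$ on each fixed block. The inequalities (1) hold for $v_k$ on the triples $P_{l-1}\cup P_l\cup P_{l+1}$ in its domain, and the interiors of these triples cover $Z$. So $\nabla^2v_k$ is bounded in $L^p_{\rm loc}(Z)$, and $\Delta v_k\to0$ in $L^1_{\rm loc}(Z)$. As $v_k$ has mean zero on $P_0$, the Poincaré inequality bounds $v_k$ in $W^{2,p}_{\rm loc}(Z)$.

In dimension two, $W^{2,p}$ embeds compactly in $W^{1,2}$ on bounded cylinders, since $p>1$. A subsequence of $v_k$ therefore converges to some $v$, weakly in $W^{2,p}_{\rm loc}(Z)$ and strongly in $W^{1,2}_{\rm loc}(Z)$. By Weyl's lemma, $v$ is harmonic. Thus $W_v$ is holomorphic on $Z$, and $\int_{P_0}|W_v|^2=1$.

*Step 2: $Z=\mathbb R\times S^1$.* Suppose that $j_k=j$ is constant. Then we are in case (H2), so
$$E_1/E_j\le\rho^{1-j}B_j/E_j\to0 .$$
By the equality in (4), $W_v$ vanishes on the interior of $P_{1-j}$. The identity theorem gives $W_v\equiv0$, a contradiction. In the same way, $N_k-j_k$ cannot be constant.

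*Step 3: Liouville's theorem.* Expand $W_v=\sum_{h\in\mathbb Z}\omega_he^{hz}$ in a Laurent series in $e^z$. By Parseval's identity and (4),
$$
2\pi|\omega_h|^2\,e^{2hlL}\int_{-L/2}^{L/2}e^{2ht}\,dt\ \le\ \int_{P_l}|W_v|^2\ \le\ e^{q|l|L}
\qquad(h,l\in\mathbb Z).
$$
Since $q<2$, letting $l\to\pm\infty$ gives $\omega_h=0$ for $h\neq0$. So $W_v$ is a constant $\omega$, with $2\pi L|\omega|^2=1$.

*Step 4: the conclusions.* We have $v_t-\mathrm iv_\theta=\omega e^{mz}$, and $v$ has mean zero on $P_0$. If $m\ne0$, it follows that $v=\operatorname{Re}(\omega e^{mz}/m)$. If $m=0$, periodicity in $\theta$ forces $\omega$ to be real, and $v=\omega t$. In both cases $v$ is a nonzero critical profile.

By (4) and strong convergence, $E_{j_k\pm1}/E_{j_k}\to2\pi L|\omega|^2=1$.

Finally, $\mu_{v_k}\to\omega$ weakly in $W^{1,p}(-L/2,L/2)$, and hence uniformly. By (2),
$$
\frac{\pi L}2\lambda_{j_k}^2=2\pi L|\mu_{v_k}(0)|^2\to1,\qquad
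\frac{E^*_{j_k}}{E_{j_k}}=\int_{P_0}|\mu_{v_k}|^2\to1 .
$$
Consequently $\nu_{j_k}^2=(1-E^*_{j_k}/E_{j_k})/\lambda_{j_k}^2\to0$. ∎

**Proposition 3.** *There is $K\ge1$, depending only on the data, with the following property. If $u$ is $(\tau,\epsilon)$-almost harmonic and $\epsilon\le1/K$, then every $i$ with $M_i>KB_i$ is a contact index.*

*Proof.* Suppose not. Then for each $k\ge1$ there are a map $u_k$ with $\epsilon_k\le1/k$ and an index $i=i_k$ such that $M_i>kB_i$ and $M_i>E_i$. Choose $j=j_k$ with
$$M_i=\rho^{|i-j|}E_j .$$
Then $j\ne i$, and (3) gives $M_j\le E_j$ and $B_j<E_j/k$. So $j_k$ is a contact index and (H2) holds.

Let $j'$ be the neighbor of $j$ in the direction of $i$. Then $\rho^{|i-j|-1}E_{j'}\le M_i$, that is,
$$E_{j'}/E_j\le\rho<1 .$$
By Lemma 2, this ratio tends to $1$ along a subsequence, a contradiction. ∎

## 4. Proof of Theorem 1

Take $K$ from Proposition 3, and discard finitely many terms so that $\epsilon_k\le1/K$. For now, fix $k$ and drop it from the notation.

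**The decomposition.** By (3), $\rho^{-i}M_i$ is nondecreasing in $i$, and $\rho^iM_i$ is nonincreasing. Hence there are $a,b\in\{0,\dots,N\}$ such that
$$
M_i\le K\rho^{i-1}E_1\iff i\le a,\qquad\quad
M_i\le K\rho^{N-i}E_N\iff i>b .
\tag{5}
$$
Since $E_i\le M_i$, summing two geometric series gives
$$
\Big(\sum_{i\le a}+\sum_{i>b}\Big)E_i^\gamma\le\frac{2K^\gamma}{1-\rho^\gamma}\,\Theta^\gamma .
\tag{6}
$$
If $b\le a$, this is already the bound in (I).

Suppose that $d=b-a>0$. By (5) and Proposition 3, *every $i$ with $a<i\le b$ is a contact index*. Moreover $a>0$, since otherwise $E_1=M_1>KE_1$. Likewise $b<N$. For $a<i\le b$, (3) and (5) give
$$
E_i\le\rho^{-d}\min\{M_a,M_{b+1}\}\le K\rho^{(N-3d)/2-1}\,\Theta,
\tag{7}
$$
because $\max\{a-1,\,N-b-1\}\ge (N-d)/2-1$.

Now pass to a subsequence along which either $b_k-a_k\le N_k/4$ for all $k$, or $b_k-a_k>N_k/4$ for all $k$.

**The case $b_k-a_k\le N_k/4$.** By (7), the terms missing from (6), if any, sum to at most $N\rho^{\gamma(N/8-1)}K^\gamma\Theta^\gamma$. The factor $N\rho^{\gamma(N/8-1)}$ is bounded independently of $N$. Thus (I) holds.

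**The case $b_k-a_k>N_k/4$.** Part (a) follows from (5), (6) and the bound $E_b\le\rho^{-1}M_{b+1}\le K\rho^{-1}\Theta$.

In part (c), the $j_k$ are eventually contact indices, and they satisfy (H1). So (c) follows from Lemma 2.

For part (b), we claim that
$$
\lim_{r\to\infty}\ \limsup_{k\to\infty}\ \max\{D_i:\ i\text{ a contact index},\ r<i<N_k-r\}=0,
\tag{8}
$$
where an empty maximum is $0$. Otherwise a diagonal choice would give, along a subsequence, contact indices satisfying (H1) with $D_{j_k}$ bounded away from $0$. This contradicts Lemma 2.

Every index in the maximum in (b) occurs in (8). A further diagonal subsequence makes the inner limit in (b) exist in $[0,\infty]$ for every integer $r$. This proves (b) and the theorem. ∎

**Remark.** As in [LQ], we assumed $N_k\to\infty$. If $N_k$ is bounded, (6) and (7) give (I), with a constant depending also on $\sup_kN_k$.

## 5. Two consequences

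The proof of Theorem 1 is complete. Li and Qi derive two further results from it, reusing some of their intermediate lemmas. We check that those lemmas are not needed there either. Throughout, $u_k$ is as in Theorem 1.

**Corollary 4** ([LQ, Corollary 1.3]). *If $\sum_iE_i\le\Lambda$ for all $k$, then*
$$\lim_{r\to\infty}\ \limsup_{k\to\infty}\sum_{r<i<N_k-r}(E_i-E_i^*)=0 .$$

*Proof.* For large $k$, Proposition 3 gives $E_i\le KB_i$ at every non-contact index. These indices contribute at most $2K\Lambda\rho^r/(1-\rho)$. At contact indices, use $E_i-E_i^*\le D_iE_i$ and (8), whose proof applies to the whole sequence. ∎

For the second result, let $m=0$ and assume $\max_iE_i\to0$. Let $u_k^*(t)$ be the mean of $u_k$ over $\{t\}\times S^1$, and let $\Gamma_k:[-\alpha_k,\beta_k]\to\mathbb R^n$ be an arc-length parametrization of $u_k^*$. Suppose that the base points $\Gamma_k(0)$ are bounded and that $\alpha_k\to\alpha$, $\beta_k\to\beta$, with $0<\alpha+\beta\le\infty$.

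Block $i$ contributes length $\ell_i\le C\sqrt{E_i}$. This excludes (I), by taking $\gamma=\frac12$. We therefore work along a subsequence satisfying (II). Put $\widetilde E_i=E_{i-1}+E_i+E_{i+1}$.

**Corollary 5** ([LQ, Theorem 1.4]). *Suppose that $\int_{Q_i}|\Delta u_k|\le C\widetilde E_i$ for $a_k<i<b_k$. Then a subsequence of $\Gamma_k$ converges in $C^1_{\rm loc}(-\alpha,\beta)$ to a curve $\Gamma$.*

*Suppose also that, on these blocks,*
$$
\Delta u_k=\sum_{x=t,\theta}F_k(u_k)(\partial_xu_k,\partial_xu_k)+G_k,\qquad
\int_{Q_i}|G_k|\le C\epsilon_k\widetilde E_i ,
$$
*where the $F_k$ are continuous fields of $\mathbb R^n$-valued bilinear forms converging uniformly to $F$. Then $\Gamma''=F(\Gamma)(\Gamma',\Gamma')^\perp$ weakly, where $\perp$ denotes the component normal to the curve.*

*Proof.* We follow [LQ, §3], with Lemma 2 supplying the estimates. Choose $r_k\to\infty$ with $r_k\max_i\sqrt{E_i}\to0$. By (a), the blocks outside $a_k+r_k<i<b_k-r_k$ form two end arcs of length $o(1)$.

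Any sequence of the remaining indices consists of contact indices and satisfies (H1). Lemma 2, including the uniform convergence in Step 4, therefore gives the following, uniformly over these blocks:
$$
\widetilde E_i\le CE_i,\qquad 2\pi L|\dot u_k^*(t)|^2=(1+o(1))E_i,
$$
$$
\int_{Q_i}|\nabla(u_k-u_k^*)|^2=o(E_i),\qquad \sup_{Q_i}|u_k-u_k^*|=o(1).
$$
The last estimate uses $W^{2,p}\subset C^0$. In particular, $\ell_i$ is comparable to $\sqrt{E_i}$.

Now $\ddot u_k^*$ is the circle mean of $\Delta u_k$, and $\Gamma_k''\,ds=(\ddot u_k^*)^\perp|\dot u_k^*|^{-1}dt$. Hence $\int|\Gamma_k''|\,ds\le C\ell_i$ over block $i$. On compact subintervals of $(-\alpha,\beta)$, the tangents $\Gamma_k'$ are thus continuous for large $k$ and satisfy
$$|\Gamma_k'(s)-\Gamma_k'(s')|\le C|s-s'|+o(1).$$
The Arzelà–Ascoli theorem gives the first assertion.

On the blocks meeting a fixed compact subinterval, $u_k$ stays bounded. Under the second hypothesis, the estimates above show that $\ddot u_k^*-F(u_k^*)(\dot u_k^*,\dot u_k^*)$ has $L^1(dt)$ norm $o(E_i)$ on each such block. So $\Gamma_k''-F(\Gamma_k)(\Gamma_k',\Gamma_k')^\perp$ has $L^1(ds)$ norm $o(\ell_i)$ there. Summing over the blocks and letting $k\to\infty$ gives the equation. ∎
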